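\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\clos}[1]{\overline{#1}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Existence of periodic solutions for superlinear heat equations with arbitrary forcing}
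\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equation $u_t-u_{xx}=g(u)+h(t,x)$ on an interval, with Dirichlet or Neumann conditions, has infinitely many $T$-periodic solutions for every continuous $g$ such that $g(s)/s\to+\infty$ as $\abs{s}\to+\infty$ and for every $T$-periodic, square integrable $h$. No smallness, symmetry or upper growth condition is required. In a ball, with H\"older continuous radial forcing and a power-like nonlinearity, the same conclusion holds in the whole subcritical range, which is optimal. The proof computes a topological degree on the level sets of a rotation number.
\end{abstract}

\section{Introduction}

This paper concerns the time-periodic solutions of the forced heat equation
\begin{equation}\label{eq:intro}
u_t-u_{xx}=g(u)+h(t,x),\qquad u(t,0)=u(t,1)=0,
\end{equation}
and of its radial counterpart in a ball. The forcing $h$ is $T$-periodic in time and square integrable over a period, while $g$ is continuous and satisfies
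\begin{equation}\label{eq:super}
\lim_{\abs{s}\to+\infty}\frac{g(s)}{s}=+\infty\,.
\end{equation}
The sign in \eqref{eq:super} is the one that favours blow-up. The question is whether \eqref{eq:intro} has a $T$-periodic solution for \emph{every} $h$.

When $h$ does not depend on time, periodic solutions are steady states and the problem is well understood. Forced superlinear second order ODEs were treated, under various boundary conditions, by Ehrmann \cite{Ehr}, Fu\v{c}\'ik and Lovicar \cite{FL}, Struwe \cite{Stru}, and Capietto, Henrard, Mawhin and Zanolin \cite{CMZ,CHMZ}. For radial solutions in a ball we refer to \cite{Stru2,CK}.

Much less is known when $h$ depends on time. In the 1970s \v{S}\v{t}astnov\'a and Fu\v{c}\'ik \cite{SF} studied the periodic solvability of \eqref{eq:intro} for bounded, vanishing and jumping nonlinearities. The superlinear theory was developed by Esteban \cite{Est1,Est2}, H\'uska \cite{Hus} and Quittner \cite{Qui}, mostly for positive solutions. Hirano and Mizoguchi \cite{HM} found two positive periodic solutions for a subcritical power and a \emph{small} forcing. The result closest to ours is due to Bartsch, Pol\'a\v{c}ik and Quittner \cite[Section~6]{BPQ}, who obtained sign-changing radial periodic solutions for equations with a periodic coefficient, a nonlinearity asymptotic to a subcritical power, and \emph{no} forcing. To our knowledge, the existence of even one periodic solution for an arbitrary forcing has remained open, already for \eqref{eq:intro} with $g(u)=u^3$.

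The usual tools fail for several reasons. The periodic problem is not variational. The Poincar\'e map is not globally defined, because of blow-up. There is no a priori bound on the periodic solutions, even for $h=0$. Finally, a forcing can create zeros, so their number is no longer a Lyapunov function.

Our starting point is the way in which Gidoni \cite{Gid} handles blow-up for superlinear ODEs (see also \cite{CG}). He shows that a generalized rotation number is continuous outside a compact exceptional set and diverges at infinity. He then computes the degree on the union of a neighbourhood of that set and a half-integer sublevel set of the rotation. We carry this scheme over to the heat equation, measuring rotation in the space variable. To define it, we observe that a periodic solution which is small only on a set of small measure is uniformly close to a periodic solution of a \emph{homogeneous linear} equation, whose zeros are necessarily simple.

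Our first result (Theorem~\ref{th:A}) answers the question affirmatively: under \eqref{eq:super} alone, problem \eqref{eq:intro} has infinitely many $T$-periodic solutions for every $h$. The forcing may also depend on $u$ and $u_x$. The same holds with Neumann conditions. With periodic conditions in $x$ we obtain at least one solution, which is the parabolic version of the theorem of Fu\v{c}\'ik and Lovicar.

In Theorem~\ref{th:B} we consider nonlinearities asymptotic to a power. This allows us to treat radial solutions in every dimension, time-dependent coefficients, and perturbations with linear growth. Corollary~\ref{cor:sharp} shows that the range of exponents cannot be enlarged.

\section{Notation and preliminary results}

We write $\T=\R/T\Z$ and $Q=\T\times\Omega$, so that functions on $Q$ are $T$-periodic in time. The domain $\Omega\subset\R^d$ and the boundary conditions are one of the following:
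\begin{itemize}
\item[(D)] $\Omega=(0,1)$ and $u(t,0)=u(t,1)=0$;
\item[(N)] $\Omega=(0,1)$ and $u_x(t,0)=u_x(t,1)=0$;
\item[(P)] $\Omega=(0,1)$, $u(t,0)=u(t,1)$ and $u_x(t,0)=u_x(t,1)$;
\item[(R)] $\Omega$ is the unit ball, $d\geq2$, $u=0$ on $\partial\Omega$, and all functions are radial.
\end{itemize}
In every case we regard $u(t)=u(t,\cdot)$ also as a function of $r=\abs{x}\in[0,1]$. We set $p_S=(d+2)/(d-2)$ if $d\geq3$ and $p_S=+\infty$ otherwise. The symbols $\norm{u}_q$ and $\norm{u(t)}_q$ denote the norms in $L^q(Q)$ and $L^q(\Omega)$. We say that $\abs{y_j}\to+\infty$ \emph{in measure} if the measure of $\{\abs{y_j}\leq L\}$ tends to zero for every $L$.

Let $W_q$ be the space of the functions $u$ with $u,\nabla u,D^2u,u_t\in L^q(Q)$ that satisfy the boundary conditions. We also use the Banach spaces
\[
X=\{u\in C(\clos Q):\nabla u\in L^2(Q)\},\qquad Y=\{u\in C(\clos Q):\nabla u\in C(\clos Q)\}
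\]
with their natural norms. By linear parabolic theory (see e.g.\ \cite{Hess,Lie}), the operator $\partial_t-\Delta+1\colon W_q\to L^q(Q)$ is an isomorphism for $1<q<\infty$. We denote its inverse by $K$. The embedding $W_q\subset Y$ is compact for $q>d+2$, and so is $W_2\subset X$ for $d=1$. A \emph{$T$-periodic solution} is a function in $X\cap W_2$ which satisfies the equation almost everywhere.

For $y\in C([0,1])$, let $Z(y)$ be the largest $n$ for which there are $r_0<\dots<r_n$ with $\abs{y(r_i)}>1$ and with the values $y(r_i)$ alternating in sign; we put $Z(y)=0$ if $\abs{y}\leq1$. Thus $Z(y)$ counts the crossings of the strip $[-1,1]$. If $Z(y)=n\geq1$, the sign of $y(r_0)$ is the same for all maximal chains, and accordingly we say that $y$ has \emph{type} $(n,+)$ or $(n,-)$.

We rely on three known results. The first is the generalized homotopy invariance of the Leray--Schauder degree, cf.~\cite{Dei}.

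\begin{theorem}[Continuation]\label{th:LS}
Let $\F\colon[0,1]\times X\to X$ be completely continuous and let $\Sigma=\{(\lambda,u):u=\F_\lambda(u)\}$. Let $\Cc\subset\Sigma$ be bounded, closed and relatively open, with slices $\Cc_\lambda\subset X$. Define the index of $\Cc_\lambda$ as $\deg(I-\F_\lambda,O,0)$, where $O\supset\Cc_\lambda$ is any bounded open set whose closure contains no other fixed point of $\F_\lambda$. Then this index does not depend on $\lambda$.
\end{theorem}

The second comes from the theory of the zero number, due to Angenent \cite{Ang} on an interval and to Chen and Pol\'a\v{c}ik \cite{CP} in a ball.

\begin{theorem}[Simplicity of zeros]\label{th:zeros}
Let $v\not\equiv0$ belong to $W_q$ for every $q<\infty$ and solve $v_t-\Delta v=cv$ with $c\in L^\infty(Q)$. In case \textup{(R)} assume also that $c$ is H\"older continuous. Then $(v,v_r)\neq(0,0)$ everywhere on $\T\times[0,1]$.
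\end{theorem}

Indeed, $v(t)\not\equiv0$ for every $t$, by forward uniqueness and periodicity. The cited results state that the number of zeros of $v(t)$ is finite and nonincreasing, and that it drops strictly across any time at which $v(t)$ has a multiple zero in $[0,1]$. Periodicity rules out such a drop.

The third is due to Bartsch, Pol\'a\v{c}ik and Quittner \cite{BPQ}.

\begin{theorem}[Liouville property]\label{th:liouville}
Let $1<p<p_S$ and let $w$ be a bounded classical solution of $w_t-\Delta w=\abs{w}^{p-1}w$ on $\R\times\R^d$, radial if $d\geq2$. Suppose that the number of sign changes of $w(t)$, as a function of $x\in\R$ if $d=1$ and of $r>0$ if $d\geq2$, is bounded uniformly in $t$. Then $w\equiv0$.
\end{theorem}

We end this section with two elementary lemmas.

\begin{lemma}\label{lem:fast}
Let $I\subset[0,1]$ be a compact interval, $y_j\in C^1(I)$ and $R_j\in C(I)$. Assume that
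\begin{enumerate}[label=\textup{\alph*)}]
\item for every $M>0$, the function $R_j-\abs{y_j'}$ is bounded on $\{\abs{y_j}\leq M\}$ uniformly in $j$;
\item $\min R_j\to+\infty$, while $\max R_j/\min R_j$ is bounded.
\end{enumerate}
Then $\abs{y_j}\to+\infty$ in measure on $I$.
\end{lemma}
\begin{proof}
Fix $M>L>0$ and set $S_j=\frac12\min R_j$. There is $\kappa$, independent of $M$, such that $S_j\leq\abs{y_j'}\leq\kappa S_j$ on $\{\abs{y_j}\leq M\}$ for large $j$. On each connected component of this set $y_j$ is monotone. A component not containing an endpoint of $I$ is mapped onto $[-M,M]$, so its length is at least $2M/(\kappa S_j)$. Hence there are at most $2+\kappa S_j/(2M)$ components. Each of them meets $\{\abs{y_j}\leq L\}$ in a set of length at most $2L/S_j$. The measure of $\{\abs{y_j}\leq L\}$ is therefore at most $4L/S_j+\kappa L/M$. We let first $j$ and then $M$ tend to infinity.
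\end{proof}

\begin{lemma}\label{lem:embed}
Let $d=1$, $u\in W_2$ and $\beta(t)=\norm{u_x(t)}_\infty$. Then, with $C$ depending only on $T$,
\[
\norm{u}_\infty\leq C\bigl(\norm{u}_2+\norm{u_t}_2+\norm{\beta}_{L^2(\T)}\bigr).
\]
\end{lemma}
\begin{proof}
Given a point of $B_0=[0,T]\times[0,1]$, choose nested rectangles $B_i=J_i\times I_i$ containing it, with $\abs{J_i}=8^{-i}T$ and $\abs{I_i}=4^{-i}$. Let $\bar u_i$ be the mean of $u$ on $B_i$. For almost all $(t,x)\in B_{i+1}$ and $(s,y)\in B_i$ we have
\[
\abs{u(t,x)-u(s,y)}\leq\abs{I_i}\,\beta(t)+\int_{J_i}\abs{u_t(\tau,y)}\dd\tau\,.
\]
Averaging and using the Cauchy--Schwarz inequality, we get
\[
\abs{\bar u_{i+1}-\bar u_i}\leq\frac{\abs{I_i}}{\abs{J_{i+1}}^{1/2}}\norm{\beta}_{L^2(\T)}+\frac{\abs{J_i}^{1/2}}{\abs{I_i}^{1/2}}\norm{u_t}_2\,.
\]
Both coefficients are constant multiples of $2^{-i/2}$. Since $\bar u_i$ tends to the value of $u$ at the given point, summing over $i$ gives the estimate.
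\end{proof}

\section{Statement of the main results}

We consider the equation
\begin{equation}\label{eq:main}
u_t-\Delta u=a(t,r)\,g(u)+h(t,r,u,u_r)\qquad\text{in }Q,
\end{equation}
where $h\colon\T\times[0,1]\times\R^2\to\R$. Our first set of assumptions is the following:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $d=1$, $a\equiv1$, and $g\colon\R\to\R$ is continuous and satisfies \eqref{eq:super};
\item\label{A2} $h(t,r,s,\xi)$ is measurable in $(t,r)$ and continuous in $(s,\xi)$, and there is $\gamma\in L^2(Q)$ such that $\abs{h(t,r,s,\xi)}\leq\gamma(t,r)$.
\end{enumerate}

\begin{theorem}\label{th:A}
Assume \ref{A1} and \ref{A2}. In cases \textup{(D)} and \textup{(N)} the following holds:
\begin{itemize}
\item[\textup{(M)}] there is $n_0$ such that, for every $n\geq n_0$, Equation \eqref{eq:main} has two $T$-periodic solutions $u_n^+$ and $u_n^-$, with $u_n^\pm(t)$ of type $(n,\pm)$ for every $t$. Moreover $\norm{u_n^\pm}_\infty\to+\infty$ as $n\to+\infty$.
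\end{itemize}
In case \textup{(P)}, Equation \eqref{eq:main} has at least one $T$-periodic solution.
\end{theorem}

The second set of assumptions is stricter on $g$, but allows higher dimensions and variable coefficients:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} $g$ is locally H\"older continuous and $g(s)/(\abs{s}^{p-1}s)\to1$ as $\abs{s}\to+\infty$, for some $1<p<p_S$;
\item\label{B2} $h$ is locally H\"older continuous and $\abs{h(t,r,s,\xi)}\leq C_h(1+\abs{s})$;
\item\label{B3} $a$ is positive on $\clos Q$, and either $a=a(t)$ is Lipschitz continuous, or $d=1$ and $a\in C^\infty(\clos Q)$.
\end{enumerate}
Under these assumptions periodic solutions are classical, by parabolic regularity.

\begin{theorem}\label{th:B}
Assume \ref{B1}, \ref{B2} and \ref{B3}. Then \textup{(M)} holds in cases \textup{(D)} and \textup{(R)}.
\end{theorem}

\begin{corol}\label{cor:sharp}
Let $p>1$ and consider case \textup{(R)}. The equation
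\[
u_t-\Delta u=\abs{u}^{p-1}u+h(t,r)
\]
has infinitely many $T$-periodic solutions for every H\"older continuous, $T$-periodic $h$ if and only if $p<p_S$.
\end{corol}
\begin{proof}
Sufficiency is contained in Theorem~\ref{th:B}. If $h=0$, multiplying by $u_t$ and integrating over $Q$ shows that every periodic solution is a steady state. Pohozaev's identity then reads
\begin{equation}\label{eq:poho}
\frac{\abs{\partial\Omega}}{2}\,u_r(1)^2=\Bigl(\frac{d}{p+1}-\frac{d-2}{2}\Bigr)\int_\Omega\abs{u}^{p+1}.
\end{equation}
For $p\geq p_S$ it gives $u(1)=u_r(1)=0$, hence $u\equiv0$.
\end{proof}

\begin{remark}
Condition \eqref{eq:super} cannot be replaced by a large finite lower bound on $g(s)/s$. Indeed, \eqref{eq:intro} has no periodic solution for $g(s)=n^2\pi^2s$ and $h=\sin(n\pi x)$, as one sees by testing with $h$. Similarly, testing with $\sin(\pi x)$ shows that there is no nonnegative periodic solution when $g(s)=s^3$ and $h$ is a large positive constant. Thus arbitrary forcing is out of reach of the theory of positive solutions.
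\end{remark}

\begin{remark}
In \cite{Gid} the exceptional set consists of the initial data whose orbit meets the origin, and its compactness follows from a continuability assumption. Here the corresponding set $\Null$ consists of the solutions which are small on a set of definite measure, and the necessary control on it is proved. Another difference is that, for the heat equation, blow-up does not force infinitely many rotations. We therefore work in a space of periodic functions instead of using the Poincar\'e map. Following the level sets of a nodal functional along a homotopy, as we do, is the method introduced for ODEs in \cite{CMZ,CHMZ}.
\end{remark}

\begin{remark}
We make no claim about nonradial problems in dimension $d\geq2$. For time-independent $h$, these include the elliptic problem of perturbation from symmetry studied in \cite{BL}.
\end{remark}

\section{Proof of Theorem \ref{th:A}}

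The construction in this section, up to and including Proposition~\ref{prop:cont}, is valid under either set of assumptions. Under \ref{A1}--\ref{A2} we put $p=3$. For $\lambda\in[0,1]$ we define
\[
a_\lambda=1-\lambda+\lambda a,\qquad g_\lambda(s)=(1-\lambda)\abs{s}^{p-1}s+\lambda g(s),\qquad G_\lambda(s)=\int_0^sg_\lambda\,,
\]
and we abbreviate $h[u]=h(t,r,u,u_r)$. The $T$-periodic solutions of
\begin{equation}\label{eq:hom}
u_t-\Delta u=a_\lambda g_\lambda(u)+\lambda h[u]
\end{equation}
are the fixed points in $X$ of
\[
\F_\lambda(u)=K\bigl(u+a_\lambda g_\lambda(u)+\lambda h[u]\bigr).
\]
By dominated convergence, the argument of $K$ is a continuous function of $(\lambda,u)$, bounded on bounded sets. Its values lie in $L^2(Q)$ under \ref{A2} and in every $L^q(Q)$, $q<\infty$, under \ref{B2}. Hence $\F$ is completely continuous. Let $\Sigma$ be as in Theorem~\ref{th:LS}. Since the bounds on $h$ do not involve $u_r$, any subset of $\Sigma$ on which $\norm{u}_\infty$ is bounded is relatively compact in $[0,1]\times X$.

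Our first task is to assign a rotation number to the elements of $\Sigma$ outside an exceptional set. Under \ref{A2}, fix $\Lambda$ so large that $\norm{K\psi}_\infty\leq\frac12$ whenever $\abs{\psi}\leq\gamma\mathbf 1_{\{\gamma>\Lambda\}}$, and set $h^\flat=h\mathbf 1_{\{\gamma\leq\Lambda\}}$. Under \ref{B2}, set $h^\flat=h$. The function
\[
f_\lambda[u]=u+a_\lambda g_\lambda(u)+\lambda h^\flat[u]
\]
is then bounded on $\{\abs{u}\leq M\}$ by a constant depending only on $M$. Choose a smooth even function $\chi\colon\R\to[0,1]$, equal to $1$ on $[-4,4]$ and to $0$ outside $[-5,5]$, and define
\[
\ell(u)=\int_Q\chi(u),\qquad V(\lambda,u)=K\bigl((1-\chi(u))f_\lambda[u]\bigr).
\]
The maps $\ell\colon X\to\R$ and $V\colon[0,1]\times X\to Y$ are continuous. For $(\lambda,u)\in\Sigma$ we have
\[
u-V(\lambda,u)=K\bigl(\chi(u)f_\lambda[u]\bigr)+\lambda K\bigl(h[u]-h^\flat[u]\bigr).
\]
Estimating the argument of the first term in $L^{d+3}(Q)$, we find
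\[
\norm{u-V(\lambda,u)}_\infty\leq C_1\,\ell(u)^{1/(d+3)}+\tfrac12
\]
with $C_1$ independent of $(\lambda,u)$. We fix $\delta\in(0,\abs{Q})$ such that $C_1\delta^{1/(d+3)}\leq\frac12$ and introduce the closed sets
\[
\Null=\{(\lambda,u)\in\Sigma:\ell(u)\geq\delta\},\qquad\Sw=\{(\lambda,u)\in\Sigma:\ell(u)\leq\delta\}.
\]
By construction,
\begin{equation}\label{eq:close}
\norm{u-V(\lambda,u)}_\infty\leq1\qquad\text{for every }(\lambda,u)\in\Sw.
\end{equation}

\begin{prop}\label{prop:rot}
Let $(\lambda,u)\in\Sw$ and $v=V(\lambda,u)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All the zeros of $v(t)$ in $[0,1]$ are simple. Their number $\rho(\lambda,u)$, counted in $(0,1)$, or in $\R/\Z$ in case \textup{(P)}, does not depend on $t$. The function $\rho$ is locally constant on $\Sw$, and $Z(u(t))\leq\rho(\lambda,u)$ for every $t$.
\item In cases \textup{(D)}, \textup{(N)} and \textup{(R)}, the sign $\sigma(\lambda,u)$ of $v(t,r)$ for small $r>0$ does not depend on $t$ and is locally constant on $\Sw$. If $\rho\geq1$, then $u(t)$ has type $(\rho,\sigma)$ for every $t$.
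\end{enumerate}
\end{prop}

Up to a constant fixed by the boundary conditions, $\rho$ is the number of half-turns of the curve $r\mapsto(v,v_r)$ around the origin.

\begin{proof}
We have $v\not\equiv0$, since otherwise \eqref{eq:close} would give $\ell(u)=\abs{Q}>\delta$. Moreover
\begin{equation}\label{eq:v}
v_t-\Delta v+v=(1-\chi(u))f_\lambda[u].
\end{equation}
The right-hand side is bounded, and it vanishes where $\abs{v}\leq3$, because $\abs{u}\leq4$ there. Hence it equals $cv$ for a bounded function $c$, which is H\"older continuous under \ref{B1}--\ref{B3}. By Theorem~\ref{th:zeros}, all the zeros of $v(t)$ are simple.

Among the functions satisfying the boundary conditions, the number of zeros is constant in a $C^1$-neighbourhood of a function with simple zeros. Except in case (P), so is the sign near $r=0$. Since $v\in Y$ and $V$ is continuous, $\rho$ and $\sigma$ are independent of $t$ and locally constant. By \eqref{eq:close}, $u$ and $v$ have the same sign wherever $\abs{u}>1$, and therefore $Z(u(t))\leq\rho$.

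It remains to identify the type in (ii). The zeros of $v$ lie on disjoint continuous curves $r=\xi_i(t)$, which are $T$-periodic because they are ordered. Fix one of the $\rho+1$ nodal regions and let $m(t)>0$ be the maximum of $\abs{v(t)}$ on its closed section at time $t$. The function $m$ is continuous and periodic; let $t_0$ be a minimum point. If $m(t_0)<3$, the right-hand side of \eqref{eq:v} vanishes in this region for $t$ near $t_0$. The maximum principle then gives $m(t)\leq e^{-(t-t_0)}m(t_0)$ for $t$ slightly larger than $t_0$, which is absurd. So $m\geq3$, and each nodal interval of $v(t)$ contains a point at which $\abs{u}\geq2$ and $uv>0$. Hence $u(t)$ has type $(\rho,\sigma)$.
\end{proof}

Next we describe the solutions at $\lambda=0$.

\begin{lemma}\label{lem:model}
Consider cases \textup{(D)}, \textup{(N)} and \textup{(R)}. For every sufficiently large $n$ and each choice of sign, there is exactly one $(0,u)\in\Sw$ with $\rho=n$ and $\sigma=\pm$. It is an isolated fixed point of $\F_0$, with index $1$ or $-1$.
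\end{lemma}
\begin{proof}
Testing with $u_t$ shows that the fixed points of $\F_0$ are steady states. Let $\Phi$ solve
\[
\Phi''+\frac{d-1}{r}\Phi'+\abs{\Phi}^{p-1}\Phi=0,
\]
with $(\Phi(0),\Phi'(0))$ equal to $(0,1)$ in case (D) and to $(1,0)$ otherwise. For $d=1$ the function $\Phi$ is periodic and changes sign. In case (R) it is bounded, since its energy is nonincreasing, so it has infinitely many zeros by Theorem~\ref{th:liouville}. By scaling and uniqueness for the Cauchy problem, the nonzero steady states are the functions $\pm\phi_n$, where
\[
\phi_n(r)=\omega_n^{2/(p-1)}\Phi(\omega_nr).
\]
Here $\omega_n\to+\infty$ runs over the positive zeros of $\Phi$, or of $\Phi'$ in case (N), labelled so that $\phi_n$ has $n$ zeros in $(0,1)$.

An element $\psi$ of the kernel of $I-\F_0'(\pm\phi_n)$ solves $\psi_t-\Delta\psi=p\abs{\phi_n}^{p-1}\psi$. Testing with $\psi_t$ gives $\psi_t=0$. The condition at $r=0$ then forces $\psi$ to be a multiple of $\psi_n=\frac{2}{p-1}\phi_n+r\phi_n'$. However, $\psi_n(1)=\phi_n'(1)\neq0$ in cases (D) and (R), while $\psi_n'(1)=\phi_n''(1)\neq0$ in case (N). Thus $\psi=0$, and $\pm\phi_n$ is isolated with index $1$ or $-1$.

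The energy $E_n=\frac12(\phi_n')^2+\frac1{p+1}\abs{\phi_n}^{p+1}$ satisfies $-\frac{2(d-1)}{r}E_n\leq E_n'\leq0$, whence
\[
E_n(1)\leq E_n(r)\leq r^{-2(d-1)}E_n(1).
\]
We claim that $E_n(1)\to+\infty$. For $d=1$ this is clear by scaling. In case (R) it follows from \eqref{eq:poho}, since
\[
\int_\Omega\abs{\phi_n}^{p+1}=\omega_n^{\frac{2(p+1)}{p-1}-d}\int_{\abs{x}<\omega_n}\abs{\Phi}^{p+1}
\]
and the exponent of $\omega_n$ is positive for $p<p_S$.

Lemma~\ref{lem:fast} therefore applies with $R_n=\sqrt{2E_n}$ on every interval $[r_0,1]$ with $r_0>0$, and gives $\ell(\phi_n)\to0$. Moreover, for large $n$ we have $\abs{\phi_n}>1$ at all critical points, so $Z(\phi_n)=n$. By Proposition~\ref{prop:rot} there is $n_1\geq1$ such that, for $n\geq n_1$, the pair $(0,\pm\phi_n)$ belongs to $\Sw$ and has $\rho=n$, $\sigma=\pm$. Conversely, if $(0,\pm\phi_m)\in\Sw$ has $\rho=n\geq n_1$, then $m\geq Z(\phi_m)=n\geq n_1$, and so $m=n$. Finally, $(0,0)\notin\Sw$.
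\end{proof}

\begin{prop}\label{prop:cont}
Suppose that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} there is an integer $\bar n$ such that $\rho\leq\bar n$ on $\Null\cap\Sw$;
\item\label{C2} for every $n$, the norm $\norm{u}_\infty$ is bounded on $\{(\lambda,u)\in\Sw:\rho\leq n\}$.
\end{enumerate}
Then \textup{(M)} holds in cases \textup{(D)}, \textup{(N)} and \textup{(R)}.
\end{prop}
\begin{proof}
Let $n>\bar n$ be large enough for Lemma~\ref{lem:model}, choose a sign, and set
\[
\Cc=\{(\lambda,u)\in\Sw:\rho=n,\ \sigma=\pm\}.
\]
This set is closed and open in $\Sw$ by Proposition~\ref{prop:rot}, and it is bounded by \ref{C2}. By \ref{C1} we have $\ell<\delta$ on $\Cc$, so $\Cc$ is also open in $\Sigma$. The slice $\Cc_0$ has nonzero index by Lemma~\ref{lem:model}. By Theorem~\ref{th:LS}, $\Cc_1$ contains a solution $u_n^\pm$, whose type is given by Proposition~\ref{prop:rot}. A uniformly bounded family of solutions is equicontinuous, so $Z$ is bounded on it. Hence $\norm{u_n^\pm}_\infty\to+\infty$.
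\end{proof}

For the rest of the section we assume \ref{A1} and \ref{A2}. The next lemma shows that large solutions lie outside $\Null$ and rotate many times.

\begin{lemma}\label{lem:large}
Let $(\lambda_j,u_j)\in\Sigma$ with $\norm{u_j}_\infty\to+\infty$. Then, along a subsequence, $\ell(u_j)\to0$ and $Z(u_j(t_j))\to+\infty$ for suitable times $t_j$.
\end{lemma}
\begin{proof}
We multiply \eqref{eq:hom} by $\partial_tu_j$ and integrate over $Q$. The terms containing $\partial_x^2u_j$ and $g_{\lambda_j}$ vanish by periodicity, which leaves the classical estimate
\begin{equation}\label{eq:ut}
\norm{\partial_tu_j}_2\leq\norm{\gamma}_2\,.
\end{equation}
Set $e_j=\partial_tu_j-\lambda_jh[u_j]$ and $k_j(t)=\norm{e_j(t)}_2$, so that $\norm{k_j}_{L^2(\T)}\leq2\norm{\gamma}_2$. There is a set $\T_0\subset\T$ of full measure such that, for $t\in\T_0$ and every $j$, the function $y=u_j(t)$ lies in $H^2(0,1)$ and solves
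\begin{equation}\label{eq:ode}
y''+g_{\lambda_j}(y)=e_j(t).
\end{equation}
By \eqref{eq:super} we can fix $C_0$ with $2G_\lambda(s)+C_0\geq1+s^2$ for all $\lambda$ and $s$. For $t\in\T_0$ we define
\[
R_j=\bigl((\partial_xu_j)^2+2G_{\lambda_j}(u_j)+C_0\bigr)^{1/2},\qquad\bar R_j(t)=\max_{x\in[0,1]}R_j(t,x).
\]
Equation \eqref{eq:ode} gives $R_j\partial_xR_j=e_j\partial_xu_j$. Hence $\abs{\partial_xR_j}\leq\abs{e_j}$ and $\min_xR_j(t,x)\geq\bar R_j(t)-k_j(t)$. By Lemma~\ref{lem:fast}, along any subsequence and for any $t_j\in\T_0$,
\begin{equation}\label{eq:impl}
\frac{\bar R_j(t_j)}{1+k_j(t_j)}\to+\infty\quad\Longrightarrow\quad\abs{u_j(t_j)}\to+\infty\text{ in measure.}
\end{equation}

\emph{Step 1: $m_j:=\min_t\norm{u_j(t)}_2\to+\infty$.} Otherwise, by \eqref{eq:ut}, along a subsequence $\norm{u_j(t)}_2$ is bounded uniformly in $t$ and $j$. The conclusion of \eqref{eq:impl} is then impossible. So there is $C$ such that, for large $j$ in this subsequence,
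\[
\norm{\partial_xu_j(t)}_\infty\leq\bar R_j(t)\leq C(1+k_j(t))\qquad\text{for every }t\in\T_0.
\]
Lemma~\ref{lem:embed} and \eqref{eq:ut} now bound $\norm{u_j}_\infty$, contrary to the assumption.

\emph{Step 2: $\ell(u_j)\to0$.} We have $\bar R_j(t)\geq m_j$ and $(1+k_j)/m_j\to0$ in $L^2(\T)$. Along a subsequence this convergence holds almost everywhere. By \eqref{eq:impl}, $\abs{u_j(t)}\to+\infty$ in measure for almost every $t$. Dominated convergence gives $\ell(u_j)\to0$.

\emph{Step 3: rotation.} Choose $t_j\in\T_0$ with $k_j(t_j)$ bounded and put $y_j=u_j(t_j)$. By Step~1 and \eqref{eq:impl}, $\abs{y_j}\to+\infty$ in measure. Let $I=[b,b+\eta]\subset[0,1]$ with $\eta>0$, and suppose that $y_j\geq-1$ on $I$ for infinitely many $j$. We test \eqref{eq:ode} with $\psi=\sin(\pi(x-b)/\eta)$. When $(y_j+1)''\psi$ is integrated by parts twice, the boundary terms are nonnegative. Therefore
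\[
\int_I\Bigl(g_{\lambda_j}(y_j)-\frac{\pi^2}{\eta^2}(y_j+1)\Bigr)\psi\dd x\leq k_j(t_j).
\]
By \eqref{eq:super}, the expression in brackets is at least $\abs{y_j}-C_\eta$. So $\int_I\abs{y_j}\psi$ is bounded for these $j$, which is impossible. The case $y_j\leq1$ on $I$ is excluded symmetrically. Hence, for large $j$, the function $y_j$ takes on $I$ both a value above $1$ and a value below $-1$. Applying this to any finite number of disjoint intervals, we get $Z(y_j)\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
By Lemma~\ref{lem:large} the set $\Null$ is bounded, hence compact. The locally constant function $\rho$ is then bounded on $\Null\cap\Sw$, which is \ref{C1}. Condition \ref{C2} follows from Lemma~\ref{lem:large} and the inequality $Z(u(t))\leq\rho$. Proposition~\ref{prop:cont} settles cases (D) and (N).

In case (P) we follow \cite{Gid} and consider
\[
\mathcal U=\Null\cup\bigl\{(\lambda,u)\in\Sw:\rho(\lambda,u)<\bar n+\tfrac12\bigr\}.
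\]
This set is bounded and closed. By \ref{C1}, its complement in $\Sigma$ is the closed set $\{(\lambda,u)\in\Sw:\rho\geq\bar n+1\}$, so $\mathcal U$ is relatively open. The maps $\F_0$ and $V(0,\cdot)$ are odd and $\ell$ is even. Hence the slice $\mathcal U_0$ is symmetric, and it contains $0$. Borsuk's theorem \cite{Dei}, applied on a small symmetric neighbourhood of $\mathcal U_0$, shows that its index is odd. By Theorem~\ref{th:LS} the slice $\mathcal U_1$ is not empty.
\end{proof}

\section{Proof of Theorem \ref{th:B}}

We now assume \ref{B1}--\ref{B3}, in case (D) or (R), and verify \ref{C1} and \ref{C2}. The letters $c,C$ denote positive constants independent of $(\lambda,u)\in\Sigma$.

Estimate \eqref{eq:ut} is no longer available, because $a$ depends on time. We first remove this dependence, at leading order, by the change of variables
\begin{equation}\label{eq:change}
u(t,r)=\alpha(t,r)\,U\bigl(t,\theta(t,r)\bigr),\qquad\alpha=\bigl(\theta_r^2/a_\lambda\bigr)^{1/(p-1)}.
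\end{equation}
If $a=a(t)$ we take $\theta(t,r)=r$. Otherwise $d=1$, and $\theta$ is given by the following lemma.

\begin{lemma}\label{lem:theta}
Let $d=1$, $a\in C^\infty(\clos Q)$ and $b_\lambda=-\frac{2}{p-1}\partial_x\log a_\lambda$. The problem
\begin{equation}\label{eq:theta}
\theta_t=\frac{p+3}{p-1}\,\theta_{xx}+b_\lambda\theta_x,\qquad\theta(t,0)=0,\quad\theta(t,1)=1
\end{equation}
has a unique $T$-periodic solution. It is smooth, it depends continuously on $\lambda$ in every $C^k(\clos Q)$, and $\theta_x\geq c$ on $\clos Q$.
\end{lemma}
\begin{proof}
By the maximum principle, the periodic problem with zero boundary data has only the trivial solution. Existence, uniqueness, smoothness and continuous dependence follow from the Fredholm alternative and Schauder estimates. The maximum principle also gives $0\leq\theta\leq1$.

On the triangle $0\leq x\leq y\leq1$, the function $\Psi(t,x,y)=\theta(t,x)-\theta(t,y)$ solves
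\[
\Psi_t=\frac{p+3}{p-1}(\Psi_{xx}+\Psi_{yy})+b_\lambda(t,x)\Psi_x+b_\lambda(t,y)\Psi_y\,.
\]
It is periodic in $t$ and nonpositive on the three sides. The strong maximum principle excludes a positive maximum, so $\theta_x\geq0$. The function $\theta_x$ solves a homogeneous linear parabolic equation and has integral $1$ at each time. It is therefore positive for $0<x<1$. Hopf's lemma, applied to $\theta$, gives $\theta_x>0$ at the endpoints. The bound is uniform in $\lambda$ by compactness.
\end{proof}

In the situation of Lemma~\ref{lem:theta} we have $2\alpha_x/\alpha=\frac{4}{p-1}\theta_{xx}/\theta_x+b_\lambda$, so \eqref{eq:theta} reads
\[
\theta_t-\theta_{xx}-2\theta_x\alpha_x/\alpha=0.
\]
Up to the factor $\alpha$, the left-hand side is the coefficient of the first space derivative of $U$ in $u_t-u_{xx}$. In both situations, substituting \eqref{eq:change} in \eqref{eq:hom} and dividing by $\alpha\theta_r^2$ thus gives
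\begin{equation}\label{eq:U}
\mu U_t-\Delta U=\tilde g(t,r,U)+\tilde h\quad\text{in }Q,\qquad U=0\quad\text{on }\T\times\partial\Omega,
\end{equation}
where
\[
\mu=\theta_r^{-2},\qquad\tilde g(t,r,s)=\alpha^{-p}g_\lambda(\alpha s),\qquad\tilde h=\frac{(\Delta\alpha-\alpha_t)U+\lambda h[u]}{\alpha\theta_r^2}\,.
\]
These coefficients are understood to be expressed in the new space variable, which we call $r$ again. We have $c\leq\mu\leq C$, $c\leq\alpha\leq C$ and $\abs{\tilde h}\leq C(1+\abs{U})$, and $\alpha$ is Lipschitz continuous uniformly in $\lambda$.

Let $\tilde G(t,r,s)=\alpha^{-p-1}G_\lambda(\alpha s)$, which is a primitive of $\tilde g$ in $s$. Its derivative with respect to $\alpha$ is $\alpha^{-p-2}\bigl(\alpha s\,g_\lambda(\alpha s)-(p+1)G_\lambda(\alpha s)\bigr)$. Hence \ref{B1} yields
\begin{equation}\label{eq:asym}
\frac{s\tilde g}{\abs{s}^{p+1}}\to1,\qquad\frac{\tilde G}{\abs{s}^{p+1}}\to\frac1{p+1},\qquad\frac{\abs{\tilde G_t}+\abs{\tilde G_r}}{\abs{s}^{p+1}}\to0
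\end{equation}
as $\abs{s}\to+\infty$, uniformly in $(\lambda,t,r)$. Here $\tilde G_t$ and $\tilde G_r$ are partial derivatives at fixed $s$. The three numerators are uniformly bounded for bounded $s$, and $\tilde G_r=0$ in case (R).

\begin{lemma}\label{lem:energy}
The norm $\norm{u}_{p+1}$ is bounded on $\Null$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence in $\Null$ along which $A:=\int_Q\abs{U}^{p+1}\to+\infty$. We omit its index, and all estimates are meant for large values of it.

\emph{Step 1: $U$ is large at all times.} The periodic function
\[
J(t)=\int_\Omega\Bigl(\frac12\abs{\nabla U}^2-\tilde G(t,r,U)\Bigr)
\]
is absolutely continuous, and by \eqref{eq:U}
\[
J'=\int_\Omega\bigl(-\mu U_t^2+\tilde hU_t-\tilde G_t\bigr).
\]
We have $\norm{\tilde h}_2^2=o(A)$ because $p>1$, and $\int_Q\abs{\tilde G_t}=o(A)$ by \eqref{eq:asym}. Since $J'$ has zero mean, it follows that
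\begin{equation}\label{eq:slow}
\norm{U_t}_2^2=o(A),\qquad\int_0^T\abs{J'}\dd t=o(A).
\end{equation}
Setting $e=\mu U_t-\tilde h$, we obtain
\begin{equation}\label{eq:ell}
\Delta U+\tilde g(t,r,U)=e,\qquad\norm{e}_2^2=o(A).
\end{equation}
Testing with $U$ and using \eqref{eq:asym} gives $\norm{\nabla U}_2^2=A+o(A)$. Hence
\[
\int_0^TJ\dd t=\Bigl(\frac12-\frac1{p+1}\Bigr)A+o(A).
\]
By \eqref{eq:slow}, $J(t)\geq cA$ for every $t$. As $\tilde G$ is bounded below, we conclude that
\begin{equation}\label{eq:gradlow}
\norm{\nabla U(t)}_2^2\geq cA\qquad\text{for every }t.
\end{equation}

\emph{Step 2: $U$ is large at most points.} Passing to a subsequence, for almost every $t$ the equation in \eqref{eq:ell} holds in $\Omega$ and $k:=\norm{e(t)}_2=o(\sqrt A)$. Fix such a $t$. Choose $C_0$ with $2\tilde G+C_0\geq1$ and define
\[
R(r)=\bigl(U_r^2+2\tilde G(t,r,U)+C_0\bigr)^{1/2}.
\]
Let $I=[0,1]$ if $d=1$, and $I=[r_0,1]$ with an arbitrary $r_0\in(0,1)$ in case (R). We have
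\[
RR'=U_r\Bigl(e-\frac{d-1}{r}U_r\Bigr)+\tilde G_r\,,
\]
and $\abs{\tilde G_r}\leq CR^2$ by \eqref{eq:asym}. Thus $\abs{R'}\leq C_IR+\abs{e}$ on $I$. Gronwall's inequality, used in both directions, gives
\begin{equation}\label{eq:harnack}
\max_IR\leq C_I'\bigl(\min_IR+k\bigr).
\end{equation}

We claim that $\max_IR\geq c\sqrt A$. If $d=1$ this follows from \eqref{eq:gradlow}. In case (R) we test \eqref{eq:ell} with $rU_r+\frac{d-2}{2}U$ and obtain the Pohozaev identity
\[
\frac{\abs{\partial\Omega}}{2}\,U_r(t,1)^2=\int_\Omega\Bigl(d\,\tilde G-\frac{d-2}{2}U\tilde g\Bigr)+\int_\Omega e\Bigl(rU_r+\frac{d-2}{2}U\Bigr).
\]
Since $p<p_S$, the first integrand is at least $cU\tilde g-C$, by \eqref{eq:asym}. Moreover $\int_\Omega U\tilde g=\norm{\nabla U(t)}_2^2+\int_\Omega eU$. Poincar\'e's inequality then yields
\[
U_r(t,1)^2\geq c\norm{\nabla U(t)}_2^2-Ck\norm{\nabla U(t)}_2-C,
\]
and the claim follows from \eqref{eq:gradlow} and $k=o(\sqrt A)$.

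The claim allows us to absorb $k$ in \eqref{eq:harnack}, so the assumptions of Lemma~\ref{lem:fast} hold. Hence $\abs{U(t)}\to+\infty$ in measure on $I$, and thus on $\Omega$. The same is true of $u(t)$, since $\alpha$ and $\theta_r$ lie between positive constants. This holds for almost every $t$, so $\ell(u)\to0$, contradicting $\ell(u)\geq\delta$.
\end{proof}

\begin{lemma}\label{lem:C1}
Condition \ref{C1} holds.
\end{lemma}
\begin{proof}
Let $(\lambda,u)\in\Null\cap\Sw$ and $q=p+1$. By Lemma~\ref{lem:energy}, after a translation in time we have $\norm{u(0)}_q\leq C$. Moreover $\abs{u_t-\Delta u}\leq C(1+\abs{u}^p)$. We apply the standard smoothing argument of Weissler \cite{Wei}.

Put $\nu=d/(2q)$ and $\epsilon=1-\nu(p-1)$, which is positive because $p<p_S$. Consider the continuous function
\[
m(t)=\max_{0\leq s\leq t}\bigl(\norm{u(s)}_q+s^\nu\norm{u(s)}_\infty\bigr).
\]
The Dirichlet heat semigroup is a contraction on $L^q$ and on $L^\infty$, and it maps $L^q$ to $L^\infty$ with norm at most $Ct^{-\nu}$. For $0<t\leq1$, Duhamel's formula gives
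\begin{align*}
\norm{u(t)}_q&\leq\norm{u(0)}_q+C\int_0^t\bigl(1+\norm{u(s)}_\infty^{p-1}\norm{u(s)}_q\bigr)\dd s,\\
t^\nu\norm{u(t)}_\infty&\leq C\norm{u(t/2)}_q+Ct^\nu\int_{t/2}^t\bigl(1+\norm{u(s)}_\infty^p\bigr)\dd s.
\end{align*}
Therefore $m(t)\leq C_2(1+t^\epsilon m(t)^p)$ on $[0,1]$. Fix $\tau\in(0,1]$ with $\tau^\epsilon(2C_2)^p<1$. By continuity, $m<2C_2$ on $[0,\tau]$. Thus $u$ and $u_t-\Delta u$ are uniformly bounded for $t\in[\tau/2,\tau]$, and the linear gradient estimate gives $\norm{u_r(\tau)}_\infty\leq C$. By Proposition~\ref{prop:rot},
\[
\rho(\lambda,u)=Z(u(\tau))\leq\norm{u_r(\tau)}_\infty\leq C.\qedhere
\]
\end{proof}

The last estimate uses the rescaling method of Gidas and Spruck \cite{GS}, as in \cite{BPQ}.

\begin{lemma}\label{lem:C2}
Condition \ref{C2} holds.
\end{lemma}
\begin{proof}
Suppose that $(\lambda_j,u_j)\in\Sw$, $\rho(\lambda_j,u_j)\leq n$ and
\[
M_j=\norm{u_j}_\infty=\abs{u_j(t_j,r_j)}\to+\infty.
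\]
Set $\epsilon_j=M_j^{-(p-1)/2}$. We pass to subsequences freely, and assume that $a_{\lambda_j}(t_j,r_j)\to a_*>0$. By \ref{B1} and \ref{B2}, the right-hand side of \eqref{eq:hom} divided by $M_j^p$ equals $a_{\lambda_j}\abs{u_j/M_j}^{p-1}u_j/M_j+o(1)$, uniformly on $Q$.

If $d\geq2$ and $r_j/\epsilon_j$ is bounded, we set $w_j(s,z)=M_j^{-1}u_j(t_j+\epsilon_j^2s,\epsilon_j\abs{z})$ with $z\in\R^d$. By interior parabolic estimates, $w_j$ converges locally uniformly to a bounded radial solution $w\not\equiv0$ of
\begin{equation}\label{eq:limit}
w_s-\Delta w=a_*\abs{w}^{p-1}w
\end{equation}
on $\R\times\R^d$.

If $d=1$ or $r_j/\epsilon_j\to+\infty$, we set $w_j(s,z)=M_j^{-1}u_j(t_j+\epsilon_j^2s,r_j+\epsilon_jz)$ with $z\in\R$. The coefficient $(d-1)/(r_j/\epsilon_j+z)$ of the first order term is either absent or tends to zero locally uniformly. Parabolic estimates up to the boundary give a bounded limit $w\not\equiv0$. It solves the one-dimensional equation \eqref{eq:limit} for all $s\in\R$, either on the line or on a half-line with zero boundary value.

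In each case $w(s)$ has at most $n$ sign changes, since otherwise we would have $Z(u_j(t_j+\epsilon_j^2s))>n$ for large $j$. In the case of a half-line, odd reflection produces a solution on the line with at most $2n+1$ sign changes. Thus $a_*^{1/(p-1)}w$ contradicts Theorem~\ref{th:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Lemmas \ref{lem:C1} and \ref{lem:C2} provide the two assumptions of Proposition~\ref{prop:cont}, which gives (M).
\end{proof}

\end{document}
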